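\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\ls}{\mathfrak{ls}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pent}{pent}

\begin{document}

\title[Double shuffle relations and the pentagon equation]{On the linearized double shuffle relations and the pentagon equation up to depth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furusho proved that the pentagon equation implies the regularized double shuffle relations for multiple zeta values. The converse is an open problem. We prove its depth-graded form in every weight, for depth at most six: a Lie polynomial of depth $2\le r\le 6$ and weight greater than $r$ satisfies the linearized double shuffle relations if and only if it satisfies the pentagon equation modulo depth $r+1$. The proof writes the obstruction as a polynomial function of two-coloured cyclic words and examines the longest runs of one colour. The problem in arbitrary depth is not settled here.
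\end{abstract}

\maketitle

\section{Introduction}
\subsection{Multiple zeta values and the pentagon equation}

The multiple zeta values
\[
\zeta(k_1,\dots,k_r)=\sum_{0<n_1<\cdots<n_r}\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}
\qquad(k_i\ge1,\ k_r\ge2)
\]
satisfy the regularized double shuffle relations \cite{IKZ06,Rac02} and Drinfeld's associator relations \cite{Dri90}. Furusho \cite{Fur11} derived the former from the pentagon equation. By Brown's theorem \cite{Bro12} and the recent proofs of the Deligne--Drinfeld conjecture \cite{Ope26,Wil26,Hir26}, the associator relations give all motivic relations. Hence the motivic form of the Ihara--Kaneko--Zagier conjecture, which says that the double shuffle relations also give all of them, amounts to the converse of Furusho's theorem. This converse is open, and it is not even known whether the double shuffle relations imply duality (see \cite[Section 7.2]{KM26}).

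We study the question one depth at a time. Let $\ff_{r,d}$ be the part of the free Lie algebra over $\bQ$ on $x,y$ of degree $d$ in $x$ and degree $r$ in $y$. We call $r$ the depth and $r+d$ the weight. Put $y_k:=\ad_x^k(y)$. For $r\ge1$, an element $\psi\in\ff_{r,d}$ has a unique expansion $\psi=\sum c_{k_1,\dots,k_r}y_{k_1}\cdots y_{k_r}$, and we set
\begin{align*}
\psi[u_1,\dots,u_r]&:=\sum c_{k_1,\dots,k_r}u_1^{k_1}\cdots u_r^{k_r},\\
f_\psi(z_0,\dots,z_r)&:=\psi[z_1-z_0,\dots,z_r-z_{r-1}].
\end{align*}
Functions of words are always extended linearly. Such a function $F$ is called \emph{alternal} if $F(A\sh B)=0$ for all non-empty words $A$ and $B$, where $\sh$ is the shuffle product. Alternality of the coefficients characterizes Lie polynomials \cite{Reu93}, so $\psi[u_1,\dots,u_r]$ is alternal.

\begin{defn}[Linearized double shuffle relations; \cite{IKZ06,Bro21}]
For $r\ge2$, let $\ls_{r,d}$ be the space of $\psi\in\ff_{r,d}$ such that $f_\psi(z_0,z_1,\dots,z_r)$ is alternal in $(z_1,\dots,z_r)$.
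\end{defn}

Let $\ft_4$ be the Lie algebra with generators $t_{ij}=t_{ji}$ $(0\le i\ne j\le3)$ and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$. The pentagon equation is $\pent(\psi)=0$, where
\begin{align*}
\pent(\psi):={}&\psi(t_{01},t_{12}+t_{13})+\psi(t_{02}+t_{12},t_{23})-\psi(t_{12},t_{23})\\
&-\psi(t_{01}+t_{02},t_{13}+t_{23})-\psi(t_{01},t_{12}).
\end{align*}
Let $\cD^s\subset\ft_4$ be the span of the iterated brackets of generators in which at least $s$ entries belong to $\{t_{12},t_{13},t_{23}\}$. Every $\psi\in\ff_{r,d}$ satisfies $\pent(\psi)\in\cD^r$. The condition $\pent(\psi)\in\cD^{r+1}$ is the \emph{linearized pentagon equation}.

\section{Main results}
\subsection{The linearized pentagon equation}

\begin{thm}\label{main1}
Let $2\le r\le6$ and $d\ge1$. For $\psi\in\ff_{r,d}$, we have
\[
\psi\in\ls_{r,d}\iff\pent(\psi)\in\cD^{r+1}.
\]
\end{thm}

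The content of the theorem is the implication from left to right. The other one is the graded analogue of Furusho's theorem, and our proof of it works for all $r\ge2$.

\begin{rem}
The earlier results closest to ours are the following. Goncharov \cite{Gon01} determined the size of $\ls_{r,d}$ for $r=2,3$ from the cohomology of $\mathrm{GL}_r(\mathbb{Z})$. Naef and Willwacher \cite{NW25} checked by computer that the double shuffle and Grothendieck--Teichm\"uller Lie algebras agree up to weight $29$. Ren \cite{Ren26} expressed the double shuffle relations as the vanishing of the pentagon defect in an abelianization. Theorem \ref{main1} has no bound on the weight, and it concerns the whole of the leading term of $\pent(\psi)$.
\end{rem}

\subsection{An identity among tangential derivations}
Consider a free Lie algebra on a finite set of generators $c$. A tangential derivation is a family $U=(U_c)_c$ of Lie polynomials. It acts by the derivation $D_U\colon c\mapsto[c,U_c]$, and these families form a Lie algebra under
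\begin{equation}\label{bracket}
[U,U']_c=D_U(U'_c)-D_{U'}(U_c)+[U_c,U'_c]
\end{equation}
(see \cite[Section 3]{AT12}). For the generators $x,a,b$, let $\fT$ be the subalgebra defined by $U_x=0$. We write its elements as pairs $(U_a,U_b)$, and set
\[
\tau:=(x,0),\qquad\theta:=(b,a).
\]
Theorem \ref{main1} will be deduced from the following formula.

\begin{thm}\label{main2}
Let $2\le r\le6$ and $d\ge1$. For $\psi\in\ls_{r,d}$, the equality
\[
\psi(\tau,\theta)=\bigl(\psi(x,a+b)-\psi(x,a),\ \psi(x,a+b)-\psi(x,b)\bigr)
\]
holds in $\fT$.
\end{thm}

\begin{rem}
This is a depth-graded form of the coboundary identity that Alekseev and Torossian \cite[Section 4]{AT12} proved for elements of the Grothendieck--Teichm\"uller Lie algebra. The description of such derivations by cyclic words goes back to Drinfeld \cite{Dri90}, and the use of two systems of variables related by differences to \'Ecalle \cite{Eca11} and Goncharov \cite{Gon01}.
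\end{rem}

In Section 3, we translate tangential derivations into functions of coloured cyclic words. Section 4 contains a vanishing theorem for such functions, which is the only place where the bound on $r$ enters. Theorems \ref{main1} and \ref{main2} are proved in Section 5.

\section{Preliminaries for the proofs}
\subsection{Alternal functions}
We write $\overline{A}$ for the reverse of a word $A$ and $|A|$ for its length. The next lemma is classical and is often called the Kleiss--Kuijf relation. We give a proof in the language of posets, as in \cite{Yam17}.

\begin{lem}\label{KK}
If $F$ is alternal, then for a letter $e$ and words $A,B$, we have
\begin{equation}\label{eqKK}
F(AeB)=(-1)^{|A|}F\bigl(e(\overline{A}\sh B)\bigr).
\end{equation}
Conversely, a function on the permutations of a set of distinct letters is alternal if it satisfies \eqref{eqKK}.
\end{lem}

\begin{proof}
Write $A=p_1\cdots p_m$ and $p_{m+1}=e$. For $0\le j\le m$, let $W_j$ be the sum of the linear extensions of the poset
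\[
p_1<\cdots<p_{j+1}>p_{j+2}>\cdots>p_{m+1}<B,
\]
where $B$ is regarded as a chain. For $j\ge1$, the posets for $W_{j-1}$ and $W_j$ differ only in the direction of the relation between $p_j$ and $p_{j+1}$. Thus $W_{j-1}+W_j$ is the sum of the linear extensions of a disconnected poset, and $F$ vanishes on it. Since $W_m=AeB$ and $W_0=e(\overline{A}\sh B)$, we obtain \eqref{eqKK}.

Conversely, \eqref{eqKK} for a fixed letter $e$ says that
\[
\sum_wF(w)\,w=\sum F(eq_1\cdots q_k)\,[\cdots[[e,q_1],q_2],\dots,q_k],
\]
where $q_1\cdots q_k$ runs over the permutations of the other letters. The right-hand side is a Lie polynomial.
\end{proof}

\begin{lem}\label{cyc}
For $\psi\in\ls_{r,d}$, we have $\psi[u_1,\dots,u_r]=\psi[u_0,\dots,u_{r-1}]$ whenever $u_0+\cdots+u_r=0$.
\end{lem}

\begin{proof}
This is well known. Lemma \ref{KK} with $B$ empty, applied to the two alternality conditions, gives
\[
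f_\psi(z_0,z_1,\dots,z_r)=(-1)^{r-1}f_\psi(z_0,z_r,\dots,z_1)=f_\psi(-z_1,\dots,-z_r,-z_0).
\]
The parity theorem states that $\ls_{r,d}=0$ for odd $d$ (\cite{IKZ06}; see also \cite{Bro21}). Hence $f_\psi$ is invariant under cyclic permutations, which is the assertion.
\end{proof}

\subsection{Coloured words}
From now on, a \emph{letter} is a pair $(c,u)$ of a colour $c\in\{a,b\}$ and a label $u$. A word is \emph{closed} if its labels add up to $0$. For a closed word $w$, let $\sigma(w)$ be the sum of the labels of its letters of colour $a$.

A \emph{function of length $n$} is a function on the closed words of length $n$ which, for each sequence of colours, is a polynomial in the labels. It is \emph{cyclic} if it is invariant under rotation of the word. We read closed words cyclically, and a \emph{run} is a maximal block of consecutive letters of one colour. The number of runs is $1$ or even.

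For a closed word $w=s_1\cdots s_{n+1}$, let $L_iw$ (resp.\ $R_iw$) be obtained by merging $s_i$ and $s_{i+1}$ into one letter, which has the sum of the two labels and the colour of $s_i$ (resp.\ $s_{i+1}$). Here $s_{n+2}=s_1$, and for $i=n+1$ the merged letter is put in front. For a function $v$ of length $n$, define
\begin{equation}\label{delta}
(\delta v)(w):=\sum_{i=1}^{n+1}\bigl(v(L_iw)-v(R_iw)\bigr).
\end{equation}
Only the places where the colour changes contribute, and merging never increases the number of runs. If $v$ is cyclic, so is $\delta v$.

The elements $\ad_x^k(a)$ and $\ad_x^k(b)$ $(k\ge0)$ generate a free associative algebra. For an element $P$ of it, let
\[
P[(c_1,u_1)\cdots(c_r,u_r)]:=\sum_{k_1,\dots,k_r}\bigl(\text{coefficient of }\ad_x^{k_1}(c_1)\cdots\ad_x^{k_r}(c_r)\text{ in }P\bigr)\,u_1^{k_1}\cdots u_r^{k_r}.
\]
Suppose that both components of $U\in\fT$ have total degree $r\ge1$ in $a,b$. We define a function $v_U$ of length $r+1$ by
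\[
v_U\bigl((c,u)\,w'\bigr):=U_c[w'].
\]
It determines $U$. It is alternal in $w'$, because $U_c$ is a Lie polynomial in the elements $\ad_x^k(a)$ and $\ad_x^k(b)$.

\begin{lem}\label{action}
We have $v_{[\tau,U]}=-\sigma v_U$ and $v_{[\theta,U]}=\delta v_U$.
\end{lem}

\begin{proof}
The operator $\ad_x$ multiplies $P[w']$ by the sum of all labels of $w'$. The derivation $D_\tau$ multiplies it by minus the sum of the labels of colour $a$. Since $[\tau,U]=(D_\tau U_a+[x,U_a],\,D_\tau U_b)$, the first formula follows.

By \eqref{bracket}, we have $[\theta,U]_a=D_\theta(U_a)+[b,U_a-U_b]$. The derivation $D_\theta$ commutes with $\ad_x$ and sends $a$ to $ab-ba$ and $b$ to $ba-ab$. Hence, on a closed word beginning with the colour $a$, the element $D_\theta(U_a)$ gives the terms of \eqref{delta} that do not involve the first letter. The element $[b,U_a-U_b]$ gives those that do. Words beginning with the colour $b$ are treated in the same way.
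\end{proof}

\subsection{Words with two runs}
Consider a closed word of length $n$ whose first $p$ letters have colour $a$ and whose other letters have colour $b$, where $0<p<n$. Write its labels as $z_1-z_0,\,z_2-z_1,\dots,z_0-z_{n-1}$. We denote the value of a function $v$ on this word by $v(s;A;e;B)$, where
\[
s=z_0,\quad A=z_1\cdots z_{p-1},\quad e=z_p,\quad B=z_{p+1}\cdots z_{n-1}.
\]

\begin{lem}\label{braid}
Let $\psi\in\ff_{r,d}$ with $r\ge1$, and put $U=\psi(\tau,\theta)$. Then $v_U$ is cyclic and vanishes on words of one colour. Moreover, $U_a|_{a=0}=\psi(x,b)$ and
\begin{equation}\label{tworuns}
v_U(s;A;e;B)=(-1)^{|A|}f_\psi\bigl(s,e,\overline{A}\sh B\bigr).
\end{equation}
\end{lem}

\begin{proof}
The derivations in the Lie algebra generated by $D_\tau$ and $D_\theta$ take values in the ideal generated by $a$. By \eqref{bracket}, the map $U\mapsto U_a|_{a=0}$ is therefore a homomorphism on the Lie algebra generated by $\tau$ and $\theta$. This gives $U_a|_{a=0}=\psi(x,b)$, which is \eqref{tworuns} for empty $A$.

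The element $U$ is a linear combination of elements obtained from $\theta$ by applying $\ad_\tau$ and $\ad_\theta$. The function $v_\theta$ is cyclic and vanishes on words of one colour, and both properties are preserved by the two operations of Lemma \ref{action}. It remains to see that these operations preserve the class of cyclic functions which vanish on words of one colour and satisfy
\[
v(s;A;e;B)=(-1)^{|A|}g(s,e;\overline{A}\sh B)
\]
for some $g$. This class contains $v_\theta$, and it is stable under multiplication by $\sigma=e-s$.

For a non-empty word $W$, write $W=W_1W^+=W^-W_*$, where $W_1$ and $W_*$ are its first and last letters. By \eqref{delta},
\begin{align*}
(\delta v)(s;A;e;B)={}&v(s;A;B_1;B^+)-v(s;A^-;A_*;B)\\
&+v(A_1;A^+;e;B)-v(B_*;A;e;B^-),
\end{align*}
where a term is omitted if it refers to a letter of an empty word. Sort the shuffles of $\overline{A}$ and $B$ by their first letter for the first line, and by their last letter for the second. We find that the right-hand side is $(-1)^{|A|}\tilde g(s,e;\overline{A}\sh B)$ with
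\[
\tilde g(s,e;W)=g(s,W_1;W^+)-g(W_*,e;W^-).\qedhere
\]
\end{proof}

\section{A vanishing theorem for cyclic functions}

In this section, we prove the following proposition. Its hypotheses are symmetric in the two colours.

\begin{prop}\label{key}
Let $v$ be a cyclic function of length $n\le7$, homogeneous of positive degree in the labels. Assume that
\begin{itemize}
\item[(V1)] $v(s\,w')$ is alternal in $w'$, where $s$ denotes the first letter,
\item[(V2)] $v$ vanishes on words with at most two runs,
\item[(V3)] $(\delta v)(w)=0$ whenever $\sigma(w)=0$.
\end{itemize}
Then $v=0$.
\end{prop}

\subsection{Preliminary}
We display a word by its labels, and separate its runs by vertical bars when needed.

\begin{lem}\label{longest}
Let $v$ be a cyclic function satisfying {\rm(V2)} and {\rm(V3)}. Suppose that $v$ vanishes on every word with four runs that has a run longer than $\ell$. Fix a colouring with four runs, one of which has length $\ell$, and write the words with this colouring as
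\[
(\gamma,\ \beta_1,\dots,\beta_\ell,\ \gamma',\ \lambda).
\]
Here $\beta_1,\dots,\beta_\ell$ is this run, $\gamma$ and $\gamma'$ are its two neighbours, and $\lambda$ is the list of the remaining labels. Let $\rho$ be the sum of the labels in the other run of the same colour, and put $\beta_{\ell+1}:=-\rho-\beta_1-\cdots-\beta_\ell$. Then the following hold.
\begin{itemize}
\item[(i)] The value of $v$ depends only on $\beta_1,\dots,\beta_\ell$ and $\lambda$.
\item[(ii)] For fixed $\lambda$, it is invariant under cyclic permutations of $(\beta_1,\dots,\beta_{\ell+1})$.
\end{itemize}
\end{lem}

\begin{proof}
Since the word is closed, we can eliminate $\gamma$ and write the value as $\varphi(\beta_1,\dots,\beta_\ell;\gamma';\lambda)$. Apply (V3) to the closed word in which the run is replaced by $\beta_1,\dots,\beta_{\ell+1}$. A term of \eqref{delta} in which this run is not shortened has either at most two runs, or four runs of which one is longer than $\ell$. Such a term vanishes. The two remaining terms give
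\[
\varphi(\beta_2,\dots,\beta_{\ell+1};\gamma';\lambda)=\varphi(\beta_1,\dots,\beta_\ell;\gamma'+\beta_{\ell+1};\lambda).
\]
Using this $\ell+1$ times, we see that $\varphi$ is invariant under $\gamma'\mapsto\gamma'-\rho$. As $\varphi$ is a polynomial and $\rho$ is a non-zero linear form in $\lambda$, it does not depend on $\gamma'$. This is (i), and the displayed equality then gives (ii).
\end{proof}

\begin{lem}\label{funeq}
Let $g$ and $h$ be polynomials in five variables, each invariant under cyclic permutations of the first four. If
\begin{equation}\label{gh}
\begin{split}
&g(\beta_1,\beta_2,\beta_3+\alpha_1,-\alpha_1;\alpha_3)-g(\beta_1,\beta_2,\beta_3,-\alpha_3;\alpha_2)\\
&\qquad=h(\alpha_1+\beta_3,\alpha_2,\alpha_3,-\beta_3;\beta_1)-h(\alpha_1,\alpha_2,\alpha_3,-\beta_1;\beta_2)
\end{split}
\end{equation}
holds identically, then $g$ and $h$ are constant.
\end{lem}

\begin{proof}
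Subscripts on $g$ and $h$ denote partial derivatives. The four terms of \eqref{gh} do not contain $\alpha_2$, $\alpha_1$, $\beta_2$ and $\beta_3$, respectively.

First, applying $\partial_{\beta_2}\partial_{\beta_3}$ gives
\[
g_{23}(\beta_1,\beta_2,\beta_3+\alpha_1,-\alpha_1;\alpha_3)=g_{23}(\beta_1,\beta_2,\beta_3,-\alpha_3;\alpha_2).
\]
Looking at $\alpha_2$, $\alpha_3$ and $\alpha_1$ in this order, we see that $g_{23}$ is independent of its fifth, fourth and third arguments. In particular $g_{234}=0$, so $g_{123}=0$ by cyclicity. Thus $g_{23}$ depends only on its second argument, and $g_{12}$ only on its first. In the same way, $\partial_{\alpha_1}\partial_{\alpha_2}$ gives
\[
h_{12}(\alpha_1+\beta_3,\alpha_2,\alpha_3,-\beta_3;\beta_1)=h_{12}(\alpha_1,\alpha_2,\alpha_3,-\beta_1;\beta_2).
\]
Hence $h_{12}$ is independent of its fifth, fourth and first arguments, and $h_{123}=0$ because $h_{412}=0$. Thus $h_{12}$ depends only on its second argument, and $h_{23}$ only on its third.

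Next, apply $\partial_{\alpha_2}\partial_{\alpha_3}$ to \eqref{gh}. The two terms $h_{23}$ cancel, so $g_{45}=0$. Likewise, under $\partial_{\beta_1}\partial_{\beta_2}$ the two terms $g_{12}$ cancel, so $h_{45}=0$. By cyclicity, $g_{i5}=h_{i5}=0$ for $1\le i\le4$.

We now apply $\partial_{\alpha_2}$ and $\partial_{\beta_2}$ separately. Omitting the arguments on which there is no dependence, we get
\begin{align*}
-g_5(\alpha_2)&=h_2(\alpha_1+\beta_3,\alpha_2,\alpha_3,-\beta_3)-h_2(\alpha_1,\alpha_2,\alpha_3,-\beta_1),\\
-h_5(\beta_2)&=g_2(\beta_1,\beta_2,\beta_3+\alpha_1,-\alpha_1)-g_2(\beta_1,\beta_2,\beta_3,-\alpha_3).
\end{align*}
Putting $\beta_1=\beta_3=0$ in the first line and $\alpha_1=\alpha_3=0$ in the second gives $g_5=h_5=0$. The same two lines then yield $h_{24}=h_{12}=0$ and $g_{24}=g_{23}=0$. By cyclicity, all mixed second derivatives of $g$ and $h$ vanish.

Therefore $g=\sum_{i=1}^4p(z_i)$ and $h=\sum_{i=1}^4q(z_i)$ for polynomials $p,q$ in one variable, where $z_1,\dots,z_4$ are the first four arguments. Equation \eqref{gh} becomes
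\[
p(\beta_3+\alpha_1)+p(-\alpha_1)-p(\beta_3)-p(-\alpha_3)=q(\alpha_1+\beta_3)+q(-\beta_3)-q(\alpha_1)-q(-\beta_1).
\]
Each of $\alpha_3$ and $\beta_1$ occurs in only one term, so $p$ and $q$ are constant.
\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition \ref{key}]
Take two letters of the same colour in a closed word, and rotate the word so that one of them comes first. By (V1) and Lemma \ref{KK}, we obtain the following rule:
\begin{itemize}
\item[($*$)] the value of $v$ on the word is a linear combination of its values on rearrangements in which these two letters are adjacent.
\end{itemize}
Together with (V2), this shows that $v$ vanishes if some colour occurs at most twice. Since $n\le7$, some colour occurs at most three times. Applying ($*$) to this colour, we see that it suffices to treat the words with four runs in which each colour occurs at least three times. Up to rotation, their run lengths are
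\[
(2,2,1,1)\ \text{ for }n=6,\qquad(3,2,1,1),\ (2,3,1,1),\ (2,2,2,1)\ \text{ for }n=7.
\]

First we treat the words having a run of length $3$. Fix the colour of the first run. By Lemma \ref{longest} with $\ell=3$, there are polynomials $g$ and $h$, cyclic in their first four variables, such that
\begin{align*}
v(\beta_1,\beta_2,\beta_3\mid\alpha_1,\alpha_2\mid\beta_0\mid\alpha_0)&=g(\beta_1,\beta_2,\beta_3,-\beta_0-\beta_1-\beta_2-\beta_3;\alpha_2),\\
v(\beta_1,\beta_2\mid\alpha_1,\alpha_2,\alpha_3\mid\beta_0\mid\alpha_0)&=h(\alpha_1,\alpha_2,\alpha_3,-\alpha_0-\alpha_1-\alpha_2-\alpha_3;\beta_1).
\end{align*}
Apply (V3) to $(\beta_1,\beta_2,\beta_3\mid\alpha_1,\alpha_2,\alpha_3\mid\beta_0\mid\alpha_0)$ with $\sum_{i=0}^3\alpha_i=\sum_{i=0}^3\beta_i=0$. The terms in which a run of length $1$ disappears vanish by (V2). What remains is
\begin{align*}
0={}&v(\beta_2,\beta_3\mid\alpha_1,\alpha_2,\alpha_3\mid\beta_0\mid\alpha_0+\beta_1)
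+v(\beta_1,\beta_2,\beta_3+\alpha_1\mid\alpha_2,\alpha_3\mid\beta_0\mid\alpha_0)\\
&-v(\beta_1,\beta_2\mid\beta_3+\alpha_1,\alpha_2,\alpha_3\mid\beta_0\mid\alpha_0)
-v(\beta_1,\beta_2,\beta_3\mid\alpha_1,\alpha_2\mid\alpha_3+\beta_0\mid\alpha_0),
\end{align*}
which is exactly \eqref{gh}. By Lemma \ref{funeq}, $g$ and $h$ are constant. They are homogeneous of positive degree, so $g=h=0$.

Lemma \ref{longest} is now available with $\ell=2$. Consider two adjacent runs of length $2$, and write the word as
\[
(\gamma,\ \beta_1,\beta_2,\ \alpha_1,\alpha_2,\ \gamma',\ \mu),
\]
where $\mu$ is absent for $n=6$ and is a single label for $n=7$. We claim that $v$ depends only on $\mu$. Let $\beta_3$ be minus the sum of all labels having the colour of $\beta_1$, and use $\beta_1,\beta_2,\beta_3,\alpha_1,\alpha_2,\mu$ as coordinates. By Lemma \ref{longest} for the run $(\beta_1,\beta_2)$, the value of $v$ is independent of $\alpha_1$ and cyclic in $(\beta_1,\beta_2,\beta_3)$. By Lemma \ref{longest} (i) for the run $(\alpha_1,\alpha_2)$, it is invariant under $(\beta_2,\gamma')\mapsto(\beta_2+t,\gamma'-t)$. Among our coordinates, this substitution changes only $\beta_2$. Hence $v$ is independent of $\beta_2$, and by cyclicity it depends only on $\alpha_2$ and $\mu$. Exchanging the roles of the two runs, we see that it also depends only on $\beta_1$ and $\mu$. This proves the claim.

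For $n=6$, the claim says that $v$ is constant on this colouring. For the run lengths $(2,2,2,1)$, there are two choices of adjacent runs of length $2$. The label $\mu$ belongs to the sixth letter for one choice and to the first letter for the other, so $v$ is again constant. In both cases it is zero by homogeneity.
\end{proof}

\begin{rem}
For $n=8$, which corresponds to depth seven, condition (V3) couples the three shapes $(4,2,1,1)$, $(3,3,1,1)$ and $(2,4,1,1)$. Lemma \ref{longest} does not apply to the middle one, and we have not solved the resulting system.
\end{rem}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $U=\psi(\tau,\theta)$, and let $E$ be the right-hand side of the theorem. The function $v_E$ vanishes on words of one colour. On any other closed word, with labels $u_0,\dots,u_r$, it takes the value $\psi[u_1,\dots,u_r]$. By Lemmas \ref{cyc} and \ref{braid}, the function $v:=v_E-v_U$ is cyclic. It has length $r+1\le7$ and is homogeneous of degree $d\ge1$. We check the hypotheses of Proposition \ref{key}.

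Condition (V1) holds because $v=v_{E-U}$. For (V2), the alternality of $f_\psi$, Lemma \ref{KK} and \eqref{tworuns} give
\[
v_E(s;A;e;B)=f_\psi(s,A,e,B)=(-1)^{|A|}f_\psi(s,e,\overline{A}\sh B)=v_U(s;A;e;B).
\]

We verify (V3) for $v_E$ and $v_U$ separately. Let $w$ be a closed word of length $r+2$ with $\sigma(w)=0$. We have $v_E(L_iw)=v_E(R_iw)$ for all $i$, unless some colour occurs exactly once in $w$. In that case, the letter of this colour has label $0$. The two non-zero terms of \eqref{delta} then have opposite signs and the same cyclic sequence of labels, so they cancel.

By Lemma \ref{cyc}, the polynomial $\psi[u_1,\dots,u_r]-\psi[u_0,\dots,u_{r-1}]$ attached to $[y,\psi]$ is divisible by $u_0+\cdots+u_r$. The quotient is alternal, since the divisor is symmetric. Therefore $[y,\psi]=[x,\chi]$ for some $\chi\in\ff_{r+1,d-1}$. Lemma \ref{action} gives
\[
\delta v_U=v_{[\theta,U]}=v_{[\tau,\chi(\tau,\theta)]}=-\sigma\,v_{\chi(\tau,\theta)},
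\]
which vanishes when $\sigma=0$. Proposition \ref{key} now shows that $v=0$, that is, $U=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We use the standard homomorphism from $\ft_4$ to the tangential derivations of the free Lie algebra on $a_0=x,a_1,a_2,a_3$ (\cite[Section 3]{AT12}). It sends $t_{ij}$ to the family with $i$-th component $a_j$, $j$-th component $a_i$, and other components $0$. We say that a tangential derivation has order at least $s$ if all terms of all its components have total degree at least $s$ in $a_1,a_2,a_3$. By \eqref{bracket}, these lower bounds add under brackets, so the image of $\cD^s$ has order at least $s$.

For $I\subset\{1,2,3\}$, put $a_I=\sum_{i\in I}a_i$. For disjoint $I,J$ and $V\in\fT$, let $V^{I,J}$ have $i$-th component $V_a(x,a_I,a_J)$ for $i\in I$, $V_b(x,a_I,a_J)$ for $i\in J$, and $0$ otherwise. By \eqref{bracket}, the map $V\mapsto V^{I,J}$ is a homomorphism. The image of $\sum_{i\in I,j\in J}t_{ij}$ is $\theta^{I,J}$. The image of $\sum_{i\in I}t_{0i}$ is $\tau^{I,J}$ up to order at least $1$. Finally, $\psi(t_{12},t_{23})\in\cD^{r+1}$ because $d\ge1$. Hence, with $U=\psi(\tau,\theta)$, the image of $\pent(\psi)$ agrees up to order at least $r+1$ with
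\[
\Pi:=U^{1,23}+U^{2,3}-U^{12,3}-U^{1,2},
\]
whose components are homogeneous of degree $r$ in $a_1,a_2,a_3$.

Suppose that $\psi\in\ls_{r,d}$. Let $E_I$ have $i$-th component $\psi(x,a_I)$ for $i\in I$ and $0$ otherwise. Theorem \ref{main2} says that $U^{I,J}=E_{I\cup J}-E_I-E_J$. Substituting this, we find $\Pi=0$, so the image of $\pent(\psi)$ has order at least $r+1$.

The subalgebra of $\ft_4$ generated by $t_{03},t_{13},t_{23}$ is an ideal, and $\pent(\psi)$ vanishes modulo it. Thus $\pent(\psi)=P(t_{03},t_{13},t_{23})$ for a Lie polynomial $P$. As in the first paragraph of the proof of Lemma \ref{braid}, the third component of the image of this element becomes $P(x,a_1,a_2)$ at $a_3=0$. Every term of $P(x,a_1,a_2)$ therefore has degree at least $r+1$ in $a_1,a_2$, which gives $\pent(\psi)\in\cD^{r+1}$.

Conversely, suppose that $\pent(\psi)\in\cD^{r+1}$. Then $\Pi=0$, and its first component reads
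\[
U_a(x,a_1,a_2+a_3)-U_a(x,a_1+a_2,a_3)-U_a(x,a_1,a_2)=0.
\]
Putting $a_1=0$ and using Lemma \ref{braid}, we get $U_a=\psi(x,a+b)-\psi(x,a)$. Hence $v_U(s;A;e;B)=f_\psi(s,A,e,B)$, and \eqref{tworuns} becomes
\[
f_\psi(s,A,e,B)=(-1)^{|A|}f_\psi(s,e,\overline{A}\sh B).
\]
By the converse part of Lemma \ref{KK}, we conclude that $\psi\in\ls_{r,d}$.
\end{proof}

\end{document}
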